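\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\vf}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\A}{\mathscr A}
\newcommand{\elle}{\mathscr L}
\newcommand{\Y}{\mathscr Y}
\newcommand{\M}{\mathscr M}
\newcommand{\Cone}{\mathscr C}
\newcommand{\Ho}{\mathring H^{1}(\Om)}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Criterion for the rearrangement invariant dissipativity of second
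order differential operators with complex coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small {\bf Abstract} Let $E=\nabla(\A\nabla)$ have complex $L^\infty$
coefficients and Dirichlet boundary conditions. For symmetric $\Im\A$,
Cialdea and Maz'ya characterized the dissipativity of $E$ with respect to
$\int\Phi(|u|)\,dx$, for a class of smooth Young functions $\Phi$. We extend
their criterion to every Young function and, for elliptic $E$, determine
\emph{all} lower semicontinuous rearrangement invariant functionals, convex
or not, which decrease along $e^{tE}$. This gives an algebraic criterion for
contractivity in any rearrangement invariant space. For nonsymmetric $\Im\A$
we find exactly the Young functions for which a local criterion of
dissipativity exists, and we give the criterion.}

\section{Introduction}

\subsection{Historical background}

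Let $\Om$ be an open set in $\R^N$ and $\A$ an $N\times N$ matrix with
complex entries in $L^\infty(\Om)$. We study the operator
$Eu=\nabla(\A\nabla u)$ under Dirichlet conditions. Cialdea and Maz'ya
\cite{CM05} discovered that, for symmetric $\Im\A$, the $L^p$-dissipativity
of $E$ is equivalent to
\begin{equation}\label{eq:Lp}
|p-2|\,|\la\Im\A(x)\xi,\xi\ra|\leq 2\sqrt{p-1}\,\la\Re\A(x)\xi,\xi\ra
\quad\text{for a.e. }x\text{ and all }\xi\in\R^N .
\end{equation}
For smooth elliptic operators they showed, without symmetry, that
\eqref{eq:Lp} characterizes the $L^p$-dissipativity of $E-\om$ for some
$\om$. Carbonaro and Dragi\v{c}evi\'c \cite[Theorem 1.3]{CD}, relying on
Nittka \cite{Ni}, treated uniformly elliptic $\A$ in arbitrary open sets.
There \eqref{eq:Lp} is necessary for the $L^p$-contractivity of $e^{tE}$, and
it is sufficient if the antisymmetric part of $\Im\A$ is divergence free.
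Contractivity in $L^\infty$ was characterized by Auscher, Barth\'elemy,
B\'enilan and Ouhabaz \cite{ABBO}.

In \cite{CM21} Cialdea and Maz'ya replaced $s^p$ by
$\Phi(s)=\int_0^s\sigma\vf(\sigma)\,d\sigma$. By their main theorem, if
$\Im\A$ is symmetric, the $L^\Phi$-dissipativity of $E$ is equivalent to the
validity of
\begin{equation}\label{eq:CM}
|s\vf'(s)|\,|\la\Im\A(x)\xi,\xi\ra|\leq
2\sqrt{\vf(s)[s\vf(s)]'}\,\la\Re\A(x)\xi,\xi\ra
\end{equation}
for a.e.\ $x$, all $s>0$ and all $\xi\in\R^N$. They assume that $s\vf(s)$ is
an increasing $C^1$ diffeomorphism of $(0,\infty)$ behaving like a power at
the origin, and that $\vf$ is monotone near infinity. Some systems are
treated in \cite{CMLame,CMsys}. Kova\v{c} and \v{S}kreb \cite{KS} noticed
that the related ellipticity condition reduces to the one for a suitable
power. They also pointed out that the relation between
$L^\Phi$-dissipativity and contractivity in the Orlicz space had not been
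clarified.

These criteria do not cover norms such as those of Luxemburg or Lorentz,
which are not integrals of a function of $|u|$. For real coefficients such
norms cause no difficulty: $e^{tE}$ is contractive in $L^1$ and $L^\infty$,
and hence in every rearrangement invariant space, by the theory of
Hardy--Littlewood--P\'olya majorization (see \cite{BS}). Our aim is to find
the exact counterpart of this fact for complex coefficients.

\subsection{Functional dissipativity and invariant functionals}

By a \emph{Young function} we mean any convex lower semicontinuous
$\Phi:[0,\infty)\to[0,\infty]$ with $\Phi(0)=0$ which is neither identically
$0$ nor identically $\infty$ on $(0,\infty)$. Two functions $u,v\in\Ho$ form
a \emph{$\Phi$-pair} if, for a.e.\ $x$, $v(x)$ is a subgradient at $u(x)$ of
the function $\zeta\mapsto\Phi(|\zeta|)$ on $\C=\R^2$. For $\om\geq0$ put
$$
\elle_\om(u,v)=\int_\Om\big(\la\A\nabla u,\nabla v\ra+\om\,u\overline v\big)dx .
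$$
We call $E-\om$ \emph{$L^\Phi$-dissipative} if $\Re\elle_\om(u,v)\geq0$ for
all $\Phi$-pairs. For the functions of \cite{CM21} one has $v=\vf(|u|)u$, and
for $\om=0$ this is the definition given there.

An \emph{invariant functional} is a lower semicontinuous map
$F:L^2(\Om)\to(-\infty,+\infty]$ such that $F(f)=F(g)$ whenever $|f|$ and
$|g|$ are equimeasurable. No convexity, homogeneity or additivity is assumed.
Examples are $\int\Phi(|f|)\,dx$, all rearrangement invariant norms with the
Fatou property, and the Lorentz quasinorms.

\subsection{The main results}\label{sub:main}

Let $R$ and $S$ be the symmetric parts of $\Re\A$ and $\Im\A$, and $K$ the
antisymmetric part of $\Im\A$. If $R\geq0$ a.e., let $p(\A)$ be the largest
$p\in[2,\infty]$ satisfying \eqref{eq:Lp}; for $p=\infty$ we read
\eqref{eq:Lp} as $R\geq0$, $S=0$. We write $p'$ for the conjugate exponent.

Let $B\subset\Om$ have finite positive measure and let $f\in L^2(\Om)$ be
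bounded on $B$. Denote by $M_r^Bf$ the function equal to $f$ outside $B$ and
to the constant $(|B|^{-1}\int_B|f|^rdx)^{1/r}$ on $B$ (the essential
supremum if $r=\infty$). Consider the condition
\begin{equation}\label{eq:M}
\begin{gathered}
F(g)\leq F(f)\quad\text{whenever }|g|\leq|f|,\\
F(M_{p'}^Bf)\leq F(f)\leq F(M_p^Bf)\quad\text{for all such }B,\ f.
\end{gathered}\tag{$M_p$}
\end{equation}

Our principal result, Theorem \ref{th:main}, contains the following
statement. \emph{If $\A$ is uniformly elliptic and $\Im\A$ is symmetric, an
invariant functional decreases along all solutions of $u'=Eu$ if and only if
it satisfies \eqref{eq:M} with $p=p(\A)$.} Consequently every rearrangement
invariant space $X$ has an exponent $p(X)$ such that $e^{tE}$ is contractive
in $X$ exactly when \eqref{eq:Lp} holds with $p=p(X)$.

The necessity holds for arbitrary $K$. For the sufficiency, with $E-\om$ in
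place of $E$, it is enough that there be a real measurable vector field $V$
such that $RV$, $SV$ and $\dive(SV)$ are bounded and
\begin{equation}\label{eq:K}
\dive K=2RV,\qquad \la RV,V\ra+|\dive(SV)|\leq\om\quad\text{a.e.}\tag{$K_\om$}
\end{equation}
Here $(\dive K)_k=\sum_j\partial_jK_{jk}$ in the sense of distributions. For
$\om=0$ and $R\geq0$ this condition means $\dive K=0$. Every uniformly
elliptic $\A\in W^{2,\infty}$ satisfies it for large $\om$.

For integral functionals no ellipticity is needed. Theorem \ref{th:young}
extends criterion \eqref{eq:CM} to all Young functions under \eqref{eq:K}.
Theorem \ref{th:nonsym} deals with completely arbitrary $\A$, where the
deciding quantity is, for smooth $\Phi$,
\begin{equation}\label{eq:mu}
\mu_0=\sup_{s>0}\ \sqrt{s\,\Phi'(s)}\ \Big/\int_0^s\sqrt{\Phi''(\sigma)}\,d\sigma .
\end{equation}
If $\mu_0=\infty$, then $E$ is $L^\Phi$-dissipative if and only if $R\geq0$,
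$S=0$ and $\dive K=0$. If $\mu_0<\infty$ and $N\geq2$, we do not give a
criterion valid for all $\A$; we prove that no local one exists.

Finally we settle the point raised in \cite{KS}. The $L^\Phi$-dissipativity
of an elliptic operator implies contractivity in the Luxemburg norm. The
converse is true if $\dive K=0$ and false in general (Corollary
\ref{co:orlicz} and Example \ref{ex:exp}).

\subsection{Structure of the paper}

Section \ref{sec:prel} fixes the notation. Section \ref{sec:phi} describes
Young functions by means of two Lipschitz functions. In Section
\ref{sec:order} we show that \eqref{eq:M} means monotonicity with respect to
an order of majorization type. Theorems \ref{th:young} and \ref{th:nonsym}
are proved in Section \ref{sec:diss}. Section \ref{sec:main} contains Theorem
\ref{th:main}, its corollaries and some examples.

\section{Preliminaries and notations}\label{sec:prel}

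The space $\Ho$ is the closure of the complex valued $C_0^\infty(\Om)$ in
$H^1(\Om)$. The product and the norm of $L^2$ are $(\cdot,\cdot)$ and
$\|\cdot\|$. We abbreviate $R[\xi]=\la R\xi,\xi\ra$ and
$S[\xi]=\la S\xi,\xi\ra$. For $\xi\in\R^N$ let
$$
z_\xi(x)=\la\A(x)\xi,\xi\ra=R[\xi]+iS[\xi].
$$
The ratio $(p-2)/\sqrt{p-1}$ increases from $0$ to $\infty$ on $[2,\infty)$.
Therefore, if $R\geq0$ and $k,l\geq0$, the inequality
\begin{equation}\label{eq:kl}
|k-l|\,|S[\xi]|\leq2\sqrt{kl}\,R[\xi]\quad\text{for a.e. $x$ and all }\xi\in\R^N
\end{equation}
is equivalent to
\begin{equation}\label{eq:kl2}
p(\A)=\infty\quad\text{or}\quad\max(k,l)\leq(p(\A)-1)\min(k,l).
\end{equation}

We use the following classical facts.
\begin{itemize}
\item Two measurable subsets of Euclidean spaces with the same measure are
related, up to null sets, by a measure preserving bijection.
\item (Krein--\v{S}mulian, \cite[V.12]{Co}.) A convex, weak$^*$ sequentially
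closed subset of the dual of a separable Banach space is weak$^*$ closed.
\item (Trotter--Kato, \cite[Ch.~IX]{Ka}.) If $E_n$ and $E_0$ generate
contraction semigroups and $(1-E_n)^{-1}\to(1-E_0)^{-1}$ strongly, then
$e^{tE_n}\to e^{tE_0}$ strongly.
\end{itemize}

Let $\M$ be the set of finite positive measures $m$ on $[0,\infty)$ with
finite third moment, and let $|m|$ be the mass of $m$. By $m_n\to m$ we mean
convergence on bounded continuous functions, with bounded third moments. Let
$m^*$ be the nonincreasing function on $(0,|m|)$ with distribution $m$,
extended by zero. If $m_n\to m$, then $m_n^*\to m^*$ a.e.\ and the $L^2$
norms converge, so $m_n^*\to m^*$ in $L^2(0,\infty)$.

Fix a measure preserving map $\vartheta:\Om\to(0,|\Om|)$. For an invariant
functional $F$ and $|m|\leq|\Om|$ put $F[m]=F(m^*\circ\vartheta)$. Then
$F(f)=F[m]$ whenever the distribution of $|f|$ agrees with $m$ on
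$(0,\infty)$. The function $F[\,\cdot\,]$ is lower semicontinuous along
convergent sequences, and continuous if $F$ is continuous.

\section{The function $\Phi$ and related functions}\label{sec:phi}

\subsection{The functions $P$ and $Q$}

We use Minty's parametrization of a maximal monotone graph (see \cite{Br}).
Each $\tau\geq0$ is uniquely written as $\tau=P(\tau)+Q(\tau)$, where
$Q(\tau)$ is a subgradient of $\Phi(|\cdot|)$ at $P(\tau)\geq0$. The
functions $P$ and $Q$ are nondecreasing, $1$-Lipschitz, zero at the origin
and positive for large $\tau$. The maps
$\zeta\mapsto P(|\zeta|)\zeta/|\zeta|$ and
$\zeta\mapsto Q(|\zeta|)\zeta/|\zeta|$ are Lipschitz on $\C$. Hence the
$\Phi$-pairs are exactly
\begin{equation}\label{eq:pairs}
u=P(|w|)\frac{w}{|w|},\qquad v=Q(|w|)\frac{w}{|w|},\qquad w=u+v\in\Ho .
\end{equation}

For $2\leq p<\infty$ let $\Y_p$ be the class of finite Young functions for
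which $\Phi(t^{1/p'})$ is convex and $\Phi(t^{1/p})$ is concave. These two
properties exclude corners. Thus $\Phi\in\Y_p$ means that
$\Phi\in C^1([0,\infty))$, $\Phi'>0$ on $(0,\infty)$, $s^{1-p'}\Phi'(s)$ is
nondecreasing and $s^{1-p}\Phi'(s)$ is nonincreasing. Let $\Y_\infty$ be the
class of all Young functions.

\begin{lemma}\label{le:Yp}
Let $2\leq p<\infty$. Then $\Phi\in\Y_p$ if and only if
\begin{equation}\label{eq:PQ}
PQ'\leq(p-1)P'Q,\qquad P'Q\leq(p-1)PQ'\qquad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Let $(\tau_*,\infty)$ be the set where $PQ>0$. As $p'-1=1/(p-1)$, the
inequalities \eqref{eq:PQ} on this set say that $QP^{1-p'}$ is nondecreasing
and $QP^{1-p}$ is nonincreasing. If $\Phi\in\Y_p$, then $Q=\Phi'(P)$ and
$\tau_*=0$, so \eqref{eq:PQ} holds. Conversely, these monotonicity properties
force $P$ and $Q$ to tend to zero together as $\tau\downarrow\tau_*$, whence
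$\tau_*=0$. Since $P+Q=\tau$, they also force $P$ to be strictly increasing
and unbounded. So $\Phi'=Q\circ P^{-1}$ and $\Phi\in\Y_p$.
\end{proof}

\subsection{Some auxiliary functions}

Define
$$
G=PQ,\qquad H(\tau)=\int_0^\tau(P'Q-PQ')\,dt,\qquad
W(\tau)=\int_0^\tau\sqrt{P'Q'}\,dt .
$$
Then $|H'|\leq G'\leq\tau$ and $|H|\leq G$. For $X,Y\in\R^N$ put
$$
q_{x,\tau}(X,Y)=W'(\tau)^2R[X]+G(\tau)R[Y]+H'(\tau)\la SX,Y\ra .
$$

\begin{lemma}\label{le:q}
The following statements are equivalent:
\begin{enumerate}
\item[(i)] $R\geq0$ a.e.\ and $\Phi\in\Y_{p(\A)}$;
\item[(ii)] $q_{x,\tau}\geq0$ for all $x$ outside a null set and all $\tau$
outside a null set;
\item[(iii)] for each $\xi\in\R^N$ and $y\in\R$,
$q_{x,\tau}(\xi,y\xi)\geq0$ for a.e.\ $(x,\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=P'Q$ and $l=PQ'$, so that $H'=k-l$ and $W'^2G=kl$. Assume (iii). By
continuity the exceptional set can be taken independent of $\xi$ and $y$.
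Large values of $\tau$ and $y$ give $R\geq0$. The discriminant in $y$ gives
\eqref{eq:kl} for a.e.\ $\tau$. Now (i) follows from \eqref{eq:kl2} and Lemma
\ref{le:Yp}.

In the same way (i) gives \eqref{eq:kl}. Apply it to $\xi=tX\pm t^{-1}Y$, use
the symmetry of $S$ and optimize in $t$. We get
$|H'|\,|\la SX,Y\ra|\leq2(W'^2R[X]\,G\,R[Y])^{1/2}$, and so (ii). Clearly
(ii) implies (iii).
\end{proof}

Let $\mu_0$ be the least constant such that $G\leq\mu_0^2W^2$, with
$\mu_0=\infty$ if there is none. For smooth $\Phi$ the substitution
$s=P(\tau)$ gives \eqref{eq:mu}.

\begin{lemma}\label{le:mu}
If $\Phi\in\Y_p$ with $p<\infty$, then $\mu_0\leq p/(2\sqrt{p-1})$. If
$\mu_0<\infty$, then $\Phi$ and its conjugate satisfy the $\Delta_2$
condition $\Phi(2s)\leq C\Phi(s)$, $s>0$.
\end{lemma}

\begin{proof}
With $k,l$ as above, \eqref{eq:PQ} gives
$(\sqrt G)'/W'=(k+l)/(2\sqrt{kl})\leq p/(2\sqrt{p-1})$. This proves the first
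assertion.

Let $\mu_0<\infty$ and $G(\tau)>0$. We have
$\Phi(P(\tau))=\int_0^\tau QP'dt\leq G(\tau)$. Take any $\ep\in(0,1]$ with
$\Phi(P(\tau))\leq\ep^2G(\tau)$, and $\tau_1\leq\tau$ with
$Q(\tau_1)=\ep Q(\tau)$. Then $P(\tau)-P(\tau_1)\leq\ep P(\tau)$. The Cauchy
inequality on $(0,\tau_1)$ and on $(\tau_1,\tau)$ yields
$W(\tau)\leq2\sqrt{\ep G(\tau)}$, so $4\mu_0^2\ep\geq1$. Hence
$PQ\leq16\mu_0^4\,\Phi(P)$ everywhere. It follows that $\Phi$ is finite and
$s^{-16\mu_0^4}\Phi(s)$ is nonincreasing. Passing to the conjugate function
interchanges $P$ and $Q$ and does not change $\mu_0$.
\end{proof}

\section{Two lemmas on an order relation}\label{sec:order}

In this section $2\leq p\leq\infty$ and no operator is involved. For
$f,g\in L^2(\Om)$ we write $g\prec_pf$ if
\begin{equation}\label{eq:order}
\int_\Om\Phi(|g|)\,dx\leq\int_\Om\Phi(|f|)\,dx\qquad\text{for all }\Phi\in\Y_p .
\end{equation}
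The relation $\prec_\infty$ is that of Hardy, Littlewood and P\'olya.
Conditions similar to \eqref{eq:M}, but with multiplicative constants, occur
in the description of interpolation spaces between two Lebesgue spaces (see
\cite{Ca,CSZ}).

\begin{lemma}\label{le:simple}
Let $g\prec_pf$ and $f\neq0$. There are simple functions $0\leq f_n\leq|f|$
and $0\leq g_n\leq|g|$, tending to $|f|$ and $|g|$ in $L^2$, such that
$f_n\neq0$ and $g_n\prec_pf_n$. If $p<\infty$, all the inequalities
\eqref{eq:order} for $g_n,f_n$ can be made strict.
\end{lemma}

\begin{proof}
Take nonnegative simple functions $g_n\leq(1-1/n)|g|$ tending to $|g|$, and
$h_j\uparrow|f|$. Fix $n$. Let $\mathscr Z=\{\Phi\in\Y_p:\Phi(1)=1\}$ if
$p<\infty$, and $\mathscr Z=\{(s-a)_+:0\leq a\leq\max g_n\}$ if $p=\infty$.
The set $\mathscr Z$ is compact for locally uniform convergence; in the first
case this is because its elements are convex and bounded by
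$\max(s^{p'},s^p)$.

For $\Phi\in\mathscr Z$ we have $\int\Phi(g_n)<\int\Phi(|f|)$. This is clear
if $g_n=0$, and otherwise $\int\Phi(g_n)<\int\Phi(|g|)$. So the increasing
open sets $\{\Phi\in\mathscr Z:\int\Phi(g_n)<\int\Phi(h_j)\}$ cover
$\mathscr Z$. One of them, with $j\geq n$, equals $\mathscr Z$, and we put
$f_n=h_j$. For $p=\infty$ it remains to note that every Young function is an
increasing limit of nonnegative combinations of the functions $(s-a)_+$,
$a\geq0$.
\end{proof}

\begin{lemma}\label{le:order}
An invariant functional $F$ satisfies \eqref{eq:M} if and only if
$F(g)\leq F(f)$ whenever $g\prec_pf$.
\end{lemma}

\begin{proof}
By Jensen's inequality $M^B_{p'}f\prec_pf\prec_pM^B_pf$, and $|g|\leq|f|$
implies $g\prec_pf$. This proves the ``if'' part.

Assume \eqref{eq:M}. For $0\leq s_1<s_2<s_3$ we call the following pairs
$(\alpha,\beta)$ of probability measures \emph{elementary}:
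\begin{align*}
&\text{(e1)}\quad \alpha=\delta_{s_2},\quad\beta=\delta_{s_1};\\
&\text{(e2)}\quad \alpha=\theta\delta_{s_1}+(1-\theta)\delta_{s_3},\quad
\beta=\delta_{s_2},\quad s_2^{p'}=\theta s_1^{p'}+(1-\theta)s_3^{p'};\\
&\text{(e3)}\quad \alpha=\delta_{s_2},\quad
\beta=\theta\delta_{s_1}+(1-\theta)\delta_{s_3},\quad
s_2^{p}=\theta s_1^{p}+(1-\theta)s_3^{p}.
\end{align*}
The pairs (e3) are admitted only if $p<\infty$. By \eqref{eq:M}, every
elementary pair satisfies
\begin{equation}\label{eq:move}
F[m+c\beta]\leq F[m+c\alpha]\qquad(m\in\M,\ c>0,\ |m|+c\leq|\Om|).
\end{equation}

Let $g\prec_pf$. If $f=0$, then $g=0$. Otherwise, since
$F(g)\leq\liminf F(g_n)$ and $F(f_n)\leq F(f)$, we may replace $f,g$ by the
functions $f_n,g_n$ of Lemma \ref{le:simple}. Let $m_f,m_g$ be their
distributions on $(0,\infty)$, one of them completed by an atom at $0$ so
that $|m_f|=|m_g|\leq|\Om|$. Let $L=\max(\max f,\max g)$. If $p=\infty$, then
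$L=\max f$.

\emph{Step 1.} There is a finite set $\Gamma\subset[0,L]$, containing $0$ and
the values of $f$ and $g$, with the following property: if
$\Psi:\Gamma\to\R$ satisfies $\int\Psi\,d\beta\leq\int\Psi\,d\alpha$ for all
elementary pairs supported in $\Gamma$, then
$\int\Psi\,dm_g\leq\int\Psi\,dm_f$.

We may suppose $\Psi(0)=0$. If $p=\infty$, any $\Gamma$ will do, since $\Psi$
is zero or extends to a Young function. Let $p<\infty$ and suppose the claim
false. Take increasing finite sets $\Gamma_j$ with dense union, and functions
$\Psi_j$ on them violating the property. They are nondecreasing and nonzero,
so we can assume $\Psi_j(L)=1$. Extend $\Psi_j$ to be affine in $s^{p'}$
between the nodes. By (e2) it is convex in $s^{p'}$. By (e3),
$\Psi_j(s)\geq(s/L)^p$ on $\Gamma_j$, so its last and largest slope in the
variable $s^{p'}$ is at most $(p/p')L^{-p'}$.

A subsequence therefore converges uniformly to a Lipschitz function $\Phi$ on
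$[0,L]$ with $\Phi(L)=1$, which is nondecreasing, convex in $s^{p'}$ and
concave in $s^p$. Setting $\Phi'(s)=\Phi'(L-)s/L$ for $s>L$, we obtain
$\Phi\in\Y_p$ with $\int\Phi(g)\geq\int\Phi(f)$. This contradicts the strict
inequalities of Lemma \ref{le:simple}.

\emph{Step 2.} By Farkas' lemma, $m_g-m_f=\sum_ic_i(\beta_i-\alpha_i)$, a
finite sum with $c_i>0$ and elementary pairs $(\alpha_i,\beta_i)$ supported
in $\Gamma$.

Finitely many replacements of the type \eqref{eq:move} transform $m_f$ into a
measure $\gamma$ charging every point of $\Gamma$. Indeed, if $m_f$ has no
atom at $L$, then $p<\infty$ and (e3) with $s_1=0$, $s_3=L$ creates one. Then
(e1) moves a part of that atom to each of the other points. For $0<\ep<1$ and
$0\leq j\leq n$ put
$$
m_j=\ep\gamma+(1-\ep)\Big(\Big(1-\frac jn\Big)m_f+\frac jn\,m_g\Big).
$$
Then $F[m_0]\leq F[m_f]$. If $n$ is large,
$m_j\geq\ep\gamma\geq n^{-1}\sum_ic_i\alpha_i$, and \eqref{eq:move} gives
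$F[m_{j+1}]\leq F[m_j]$. Thus $F[\ep\gamma+(1-\ep)m_g]\leq F[m_f]$. Letting
$\ep\to0$ we get $F(g)\leq F(f)$.
\end{proof}

\section{The functional dissipativity}\label{sec:diss}

In this section $\A$ is only assumed to be bounded. Let $u,v,w$ be as in
\eqref{eq:pairs}. Put $\tau=|w|$, $X=\nabla\tau$ and, where $w\neq0$,
$Y=\Im(\nabla w/w)$. There
$$
\nabla u=\frac w\tau\,(P'X+iPY),\qquad\nabla v=\frac w\tau\,(Q'X+iQY),
$$
all functions being evaluated at $\tau(x)$. The values of $P',Q'$ on a null
set are irrelevant, since $X=0$ a.e.\ on its preimage. Where $w=0$ both
gradients vanish a.e., and the integrands below are taken to be zero.
Multiplying out, we find
\begin{equation}\label{eq:form}
\Re\elle_\om(u,v)=\int_\Om\big\{q_{x,\tau}(X,Y)+\la K\nabla G(\tau),Y\ra
+\om\,G(\tau)\big\}dx .
\end{equation}
The middle term is $\Re\la iK\nabla u,\nabla v\ra$. If $b=\dive K$ is
bounded, then
$\int\la K\nabla u,\nabla v\ra\,dx=-\int(b\cdot\nabla u)\,\overline v\,dx$,
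first for test functions and then in $\Ho$. In this case
\begin{equation}\label{eq:form2}
\Re\elle_\om(u,v)=\int_\Om\big\{q_{x,\tau}(X,Y)
+G(\tau)\,(\la b,Y\ra+\om)\big\}dx .
\end{equation}
In particular, for $\A=I+iK$,
\begin{equation}\label{eq:model}
\Re\elle_0(u,v)\geq\int_\Om\Big(|\nabla W(\tau)|^2-\frac{|b|^2}4\,G(\tau)\Big)dx .
\end{equation}

\begin{theorem}\label{th:young}
Let $\Phi$ be any Young function and $\om\geq0$. If $E-\om$ is
$L^\Phi$-dissipative, then $R\geq0$ a.e.\ and $\Phi\in\Y_{p(\A)}$. Under
condition \eqref{eq:K} the converse is also true.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} We shift $Y$ by $V$; for constant coefficients and
$\Phi(s)=s^p$ such a vector appears in \cite[Section 4]{CM05}. The function
$H(t)/t$ is Lipschitz and vanishes at $0$. So $H(\tau)$ is a product of two
elements of $\Ho$, and
$\int H'(\tau)\la SX,V\ra\,dx=-\int H(\tau)\dive(SV)\,dx$. Since $b=2RV$,
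formula \eqref{eq:form2} becomes
$$
\Re\elle_\om(u,v)=\int_\Om\big\{q_{x,\tau}(X,Y+V)+(\om-R[V])\,G(\tau)
+H(\tau)\dive(SV)\big\}dx .
$$
This is nonnegative by Lemma \ref{le:q}, \eqref{eq:K} and $|H|\leq G$.

\emph{Necessity.} Fix a ball $B$ with $\overline B\subset\Om$, a function
$0\leq\chi\in C_0^\infty(\Om)$ equal to $1$ on $B$, numbers $\tau_0,d>0$,
$y\in\R$ and a vector $\xi\neq0$. Let
$$
\psi_n(x)=\min\{\dist(n\,\xi\cdot x,\,2d\mathbb Z),\ n\dist(x,\R^N\setminus B)\},
\qquad w=(\tau_0\chi+\psi_n)\,e^{iy\psi_n}.
$$
Outside $B$ the integrand in \eqref{eq:form} does not depend on $n$. In $B$
we have $Y=yX$, so the term with $K$ vanishes, and the integrand is $O(n^2)$.
Except in a boundary layer of $B$ of measure $O(1/n)$, we have $X=\pm n\xi$,
and $\tau$ is a periodic function of $n\,\xi\cdot x$, uniformly distributed
in $[\tau_0,\tau_0+d]$. Dividing by $n^2$ and letting $n\to\infty$, we get
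$$
\int_B\int_{\tau_0}^{\tau_0+d}q_{x,\tau}(\xi,y\xi)\,d\tau\,dx\geq0 .
$$
Lebesgue's differentiation theorem gives (iii) of Lemma \ref{le:q}.
\end{proof}

\begin{remark}
For the functions of \cite{CM21}, take $k=\vf(s)$ and $l=[s\vf(s)]'$ in
\eqref{eq:kl} and \eqref{eq:kl2}. One sees that the condition of Theorem
\ref{th:young} is \eqref{eq:CM}. So the case $K=0$, $\om=0$ contains the main
theorem of \cite{CM21}.
\end{remark}

We now drop every assumption on $K$.

\begin{theorem}\label{th:nonsym}
Let $\Phi$ be any Young function and $\om\geq0$.
\begin{enumerate}
\item[(i)] If $\mu_0=\infty$, then $E-\om$ is $L^\Phi$-dissipative if and
only if $R\geq0$, $S=0$ and \eqref{eq:K} holds.
\item[(ii)] If $\mu_0<\infty$ and $N\geq2$, there is a smooth matrix
$\A=I+iK$ such that $E-\om$ is $L^\Phi$-dissipative in every sufficiently
small ball of $\Om$, but not in $\Om$.
\end{enumerate}
\end{theorem}

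Thus, for $N\geq2$, the $L^\Phi$-dissipativity can be characterized by local
conditions on the coefficients if and only if $\mu_0=\infty$.

\begin{proof}
(i) The sufficiency is contained in Theorem \ref{th:young}. Let $E-\om$ be
$L^\Phi$-dissipative. Theorem \ref{th:young} and Lemma \ref{le:mu} give
$R\geq0$ and $p(\A)=\infty$, that is, $S=0$.

Choose $\tau_n$ with $G_n=G(\tau_n)>0$ and $W(\tau_n)\leq n^{-2}\sqrt{G_n}$.
The function
$$
\sigma_n(t)=\frac{G(t)}{G_n}+\frac{n\,W(t)}{\sqrt{G_n}}+\frac t{n\tau_n}
$$
is increasing and bi-Lipschitz on $[0,\tau_n]$, and its range contains
$[0,1]$. Given $\chi\in C_0^\infty(\Om)$ with $0\leq\chi\leq1$ and
$\eta\in\R^N$, put $\tau=\sigma_n^{-1}(\chi)$ and $w=\tau e^{i\eta\cdot x}$.
Each of the three terms of $\sigma_n$ is nondecreasing, and the last two do
not exceed $1/n$. Hence
$$
\Big|\frac{G(\tau)}{G_n}-\chi\Big|\leq\frac2n,\qquad
\frac{|\nabla G(\tau)|}{G_n}\leq|\nabla\chi|,\qquad
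\frac{|\nabla W(\tau)|}{\sqrt{G_n}}\leq\frac{|\nabla\chi|}n .
$$
In particular $\nabla G(\tau)/G_n\to\nabla\chi$ weakly in $L^2$. Dividing
\eqref{eq:form} by $G_n$, we obtain in the limit
$$
\int_\Om\big\{(R[\eta]+\om)\,\chi+\la K\nabla\chi,\eta\ra\big\}dx\geq0 .
$$
So the distribution $R[\eta]+\la b,\eta\ra+\om$, where $b=\dive K$, is
nonnegative for every $\eta$. Using $\pm\eta$ we see that $b$ is a bounded
function. For a.e.\ $x$ this polynomial in $\eta$ is nonnegative, so $b$ lies
in the range of $R$. Write $b=2RV$, with $V$ defined by means of the
pseudoinverse of $R$. The choice $\eta=-V$ gives $R[V]\leq\om$.

(ii) Take a real antisymmetric $K_0\in C_0^\infty(\Om)$ with
$(\dive K_0)_1>0$ in some ball, and let $K=-\lambda K_0$. We have
$W(\tau)\in\Ho$ and $G\leq\mu_0^2W^2$. For any fixed $\lambda$,
\eqref{eq:model} and the Friedrichs inequality therefore give dissipativity
in all small balls. Now take $w=\tau e^{ix_1}$, where $\tau\geq0$ is a test
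function supported in the ball first mentioned and $G(\tau)\not\equiv0$. By
\eqref{eq:form2}, $\Re\elle_\om(u,v)=C_1-\lambda C_2$ with $C_1$ and $C_2>0$
independent of $\lambda$. This is negative for large $\lambda$.
\end{proof}

\section{A necessary and sufficient condition}\label{sec:main}

To have a semigroup we assume from now on the following.

\medskip\noindent
(H) \emph{$R\not\equiv0$; there is $c_0>0$ such that
$c_0|\la\A\zeta,\zeta\ra|\leq\la R\zeta,\zeta\ra\leq
c_0^{-1}\Re\la\A\zeta,\zeta\ra$ a.e.\ for all $\zeta\in\C^N$; and the
operator $R^{1/2}\nabla$ on $C_0^\infty(\Om)$ is closable in $L^2$.}
\medskip

This allows degeneration, and it holds for every uniformly elliptic $\A$,
that is, when $\Re\la\A\zeta,\zeta\ra\geq c|\zeta|^2$ with $c>0$. Let $D$ be
the closure of $R^{1/2}\nabla$ and $\mathscr V\supset\Ho$ its domain. By
polarization $\A=R^{1/2}\mathscr BR^{1/2}$ with a bounded matrix
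$\mathscr B$. So $\elle_\om(u,v)=(\mathscr BDu,Dv)+\om(u,v)$ is a closed
sectorial form on $\mathscr V$. It defines an analytic contraction semigroup
$T_t=e^{t(E-\om)}$ on $L^2(\Om)$.

The first lemma is an instance of the regularization argument of Br\'ezis
\cite[Ch.~IV]{Br}.

\begin{lemma}\label{le:decay}
If $E-\om$ is $L^\Phi$-dissipative, then
$\int\Phi(|T_tf|)\,dx\leq\int\Phi(|f|)\,dx$ for all $f\in L^2(\Om)$, $t>0$.
\end{lemma}

\begin{proof}
Let $j_\ep(\zeta)=\min_{\eta\in\C}\{\Phi(|\eta|)+|\zeta-\eta|^2/(2\ep)\}$.
This function increases to $\Phi(|\zeta|)$ as $\ep\downarrow0$. Its gradient
$h$ is Lipschitz, $h(0)=0$, and $h(\zeta)$ is a subgradient of
$\Phi(|\cdot|)$ at $\zeta-\ep h(\zeta)$ (see \cite[Ch.~II]{Br}). For
$w\in C_0^\infty(\Om)$ the functions $w-\ep h(w)$ and $h(w)$ form a
$\Phi$-pair. Therefore
$$
\Re\elle_\om(w,h(w))\geq\ep\Re\elle_\om(h(w),h(w))\geq0 .
$$
If test functions $w_n$ tend to $w$ in $\mathscr V$, then $h(w_n)\to h(w)$ in
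$L^2$ and $|Dh(w_n)|\leq C|Dw_n|$, so $h(w_n)\to h(w)$ weakly in
$\mathscr V$. Thus $\Re\elle_\om(w,h(w))\geq0$ on $\mathscr V$, and
$$
\frac d{dt}\int_\Om j_\ep(T_tf)\,dx=-\Re\elle_\om(T_tf,h(T_tf))\leq0\qquad(t>0).
$$
The integral is continuous at $t=0$. We conclude by monotone convergence.
\end{proof}

\begin{lemma}\label{le:wave}
Let $\xi\in\R^N$ and $e_n(x)=e^{in\xi\cdot x}$. For every $f\in L^2(\Om)$,
$$
\overline{e_n}\;T_{1/n^2}(e_nf)\to e^{-z_\xi}f\quad\text{in }L^2(\Om).
$$
\end{lemma}

\begin{proof}
Put $\varrho=R^{1/2}\xi$. The semigroup
$t\mapsto\overline{e_n}\,T_{t/n^2}\,e_n$ is associated with the form
$$
\ell_n(f,g)=\big(\mathscr B(n^{-1}Df+i\varrho f),\,n^{-1}Dg+i\varrho g\big)
+\om n^{-2}(f,g)
$$
on $\mathscr V$. Let $E_n$ be its generator. The functions $(1+z_\xi)f$,
$f\in C_0^\infty(\Om)$, are dense in $L^2$. By the Trotter--Kato theorem it
suffices to show that $g_n=(1-E_n)^{-1}(1+z_\xi)f-f$ tends to $0$ for such
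$f$. Let $a_n=\|g_n\|+n^{-1}\|Dg_n\|$. As
$(\mathscr B\varrho f,\varrho g)=(z_\xi f,g)$, we have
\begin{align*}
\|g_n\|^2+\ell_n(g_n,g_n)&=(z_\xi f,g_n)-\ell_n(f,g_n)\\
&=-(i\mathscr B\varrho f,\,n^{-1}Dg_n)+O(a_n/n).
\end{align*}
By (H), the real part of the left-hand side is at least $c\,a_n^2$ with $c>0$
independent of $n$. So $a_n$ is bounded. Since $g_n/n\to0$ and $D$ is closed,
$n^{-1}Dg_n\to0$ weakly. Hence the right-hand side tends to $0$, and so does
$a_n$.
\end{proof}

\begin{theorem}\label{th:main}
Assume {\rm(H)}, and let $\om\geq0$ and $p=p(\A)$. For an invariant
functional $F$ consider the statements:
\begin{enumerate}
\item[(a)] $F(T_tf)\leq F(f)$ for all $f\in L^2(\Om)$ and $t>0$;
\item[(b)] $F$ satisfies \eqref{eq:M};
\item[(c)] $F(g)\leq F(f)$ whenever $g\prec_pf$.
\end{enumerate}
Then {\rm(a)} $\Rightarrow$ {\rm(b)} $\Leftrightarrow$ {\rm(c)}. If
\eqref{eq:K} holds, in particular if $\Im\A$ is symmetric, the three
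statements are equivalent.
\end{theorem}

In the proof of necessity we show that the changes of distribution which
cannot increase $F$ form a closed convex cone, and we estimate its dual cone
by means of Lemma \ref{le:wave}. Step 2 is a version of the cancellation law
of Lieb and Yngvason \cite{LY}. For the use of the Hahn--Banach theorem in
such ordered structures, see Fritz \cite{Fr}.

\begin{proof}
The equivalence of (b) and (c) is Lemma \ref{le:order}.

\emph{Sufficiency.} Under \eqref{eq:K}, Theorem \ref{th:young} and Lemma
\ref{le:decay} give $T_tf\prec_pf$. So (c) implies (a).

\emph{Necessity.} We assume (a) and prove (c).

\emph{Step 1: reduction to a Lipschitz functional.} Let $g\prec_pf$. The set
$\mathscr S=\{h:F(h)\leq F(f)\}$ is closed and invariant under the
contractions $T_t$. Hence $F_1=\dist(\cdot,\mathscr S)$ is Lipschitz on $L^2$
and satisfies (a). It is unchanged by multiplication by unimodular functions
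and by composition with measure preserving bijections of $\Om$. So it takes
equal values on simple functions with equimeasurable moduli. If $|h|$ and
$|\tilde h|$ are equimeasurable, we approximate them by composing both with
the same step functions and find $F_1(h)=F_1(\tilde h)$. Thus $F_1$ is an
invariant functional. The inequality $F_1(g)\leq F_1(f)=0$ implies
$F(g)\leq F(f)$. We may therefore suppose that $F$ itself is finite and
Lipschitz.

\emph{Step 2: a cone of measures.} For $\alpha,\beta\in\M$ with
$|\alpha|=|\beta|$, write $\alpha\rhd\beta$ if
$$
F[m+c\beta]\leq F[m+c\alpha]\quad\text{whenever }m\in\M,\ c>0,\
|m|+c|\alpha|<|\Om| .
$$
Such relations can be added and multiplied by positive numbers. Hence
$\Cone=\{\beta-\alpha:\alpha\rhd\beta\}$ is a convex cone. We claim that
\begin{equation}\label{eq:cancel}
\alpha,\beta\in\M,\quad\beta-\alpha\in\Cone\quad\Longrightarrow\quad
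\alpha\rhd\beta .
\end{equation}
Let $\beta-\alpha=\beta'-\alpha'$ with $\alpha'\rhd\beta'$. Given $m$ and $c$
as above, put
$$
m_j=m+c\Big(\Big(1-\frac jn\Big)\alpha+\frac jn\,\beta+\frac1n\,\alpha'\Big),
\qquad0\leq j\leq n .
$$
For large $n$ we have $|m_j|<|\Om|$. Moreover $m_j\geq c\alpha'/n$ and
$m_{j+1}-m_j=c(\beta'-\alpha')/n$. So $F[m_n]\leq F[m_0]$, and
\eqref{eq:cancel} follows as $n\to\infty$.

\emph{Step 3: the cone is closed.} Let $Z$ be the separable Banach space of
real continuous functions $\Psi$ on $[0,\infty)$ which are $o(s^3)$ at
infinity, with the norm $\sup|\Psi(s)|/(1+s^3)$. Its dual consists of the
signed measures $\sigma$ with $\int(1+s^3)\,d|\sigma|<\infty$.

Let $\sigma_n\in\Cone$ converge weak$^*$ to $\sigma$. By \eqref{eq:cancel},
the Jordan parts satisfy $\sigma_n^-\rhd\sigma_n^+$. They are bounded in
$Z^*$, so along a subsequence $\sigma_n^-\to\alpha$ and $\sigma_n^+\to\beta$
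in $\M$. The continuity of $F[\,\cdot\,]$ gives $\alpha\rhd\beta$, whence
$\sigma=\beta-\alpha\in\Cone$. By the Krein--\v{S}mulian theorem, $\Cone$ is
weak$^*$ closed.

\emph{Step 4: some elements of the cone.} For $s>0$ and $\zeta\in\C$ let
$\nu(s,\zeta)$ be the probability distribution of $|s+\zeta\cos y|$, with $y$
uniform in $(0,2\pi)$. We claim that
\begin{equation}\label{eq:heat}
\nu(s,\zeta)\rhd\nu(s,e^{-z}\zeta)
\end{equation}
if $\xi\neq0$ and $z$ belongs to the essential range of $z_\xi$.

Let $\alpha=\nu(s,\zeta)$, $|m|+c<|\Om|$ and $\ep>0$. For a large integer $J$
there is a set $B\subset\{|z_\xi-z|<\ep\}$ with $|B|=c/J$. Put
$$
\beta_B=\frac1{|B|}\int_B\nu\big(s,e^{-z_\xi(x)}\zeta\big)\,dx .
$$
Given $m'\in\M$ with $|m'|+|B|<|\Om|$, take $h\geq0$ vanishing on $B$ whose
distribution on $(0,\infty)$ is $m'$. Define
\begin{align*}
u_n&=h+\mathbf 1_B\,\big(s+\zeta\cos(n\,\xi\cdot x)\big),\\
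\tilde u_n&=h+\mathbf 1_B\,\big(s+e^{-z_\xi(x)}\zeta\cos(n\,\xi\cdot x)\big).
\end{align*}
Lemma \ref{le:wave}, applied with $\xi$, $-\xi$ and $0$, shows that
$\|T_{1/n^2}u_n-\tilde u_n\|\to0$. Hence $F(\tilde u_n)\leq F(u_n)+o(1)$.

The distributions of $|u_n|$ and $|\tilde u_n|$ on $B$ tend to $|B|\alpha$
and $|B|\beta_B$. Indeed their supports are uniformly bounded, and their even
moments converge by the Riemann--Lebesgue lemma. Therefore
$$
F[m'+|B|\beta_B]\leq F[m'+|B|\alpha].
$$
Using this $J$ times we obtain $F[m+c\beta_B]\leq F[m+c\alpha]$. As
$\ep\to0$, $\beta_B\to\nu(s,e^{-z}\zeta)$, and \eqref{eq:heat} follows. Since
$z_{\sqrt t\xi}=tz_\xi$, we may also replace $z$ by $tz$, $t>0$.

\emph{Step 5: the dual cone.} Let $\Psi\in Z$ satisfy $\Psi(0)=0$ and
$\int\Psi\,d\sigma\leq0$ for all $\sigma\in\Cone$. We show that
$\Psi\in\Y_p\cup\{0\}$. By Step 4,
\begin{equation}\label{eq:mean}
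\int_0^{2\pi}\Psi(|s+e^{-tz}\zeta\cos y|)\,dy\leq
\int_0^{2\pi}\Psi(|s+\zeta\cos y|)\,dy
\end{equation}
for all $s,t>0$, $\zeta\in\C$ and $z$ as above. These inequalities are
inherited by the functions $\int\Psi(\lambda s)\eta(\lambda)\,d\lambda$,
where $0\leq\eta\in C_0^\infty((0,\infty))$. A finite pointwise limit of
finite elements of $\Y_p\cup\{0\}$ is again in this class. So we may assume
$\Psi$ smooth on $(0,\infty)$.

Fix $s$ and put $k=\Psi'(s)/s$, $l=\Psi''(s)$. Expanding \eqref{eq:mean} to
second order in $\zeta$, we see that the quadratic form
$l(\Re\zeta)^2+k(\Im\zeta)^2$ does not increase when $\zeta$ is replaced by
$e^{-tz}\zeta$. Differentiation at $t=0$, with $\zeta=\zeta_1+i\zeta_2$,
gives
$$
\Re z\,(l\zeta_1^2+k\zeta_2^2)+\Im z\,(k-l)\,\zeta_1\zeta_2\geq0 .
$$
We can take $z=R[\xi]+iS[\xi]$ for each $\xi$ and a.e.\ $x$. Since
$R\not\equiv0$, we get $k,l\geq0$, then \eqref{eq:kl}, and then
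\eqref{eq:kl2}. So $\Psi$ is nondecreasing and convex, and if $p<\infty$,
$$
(p'-1)\Psi'(s)\leq s\Psi''(s)\leq(p-1)\Psi'(s).
$$
This means that $\Psi\in\Y_p\cup\{0\}$.

\emph{Step 6: conclusion.} By Lemma \ref{le:simple} and the continuity of
$F$, it suffices to prove (c) for simple $f$ and $g$. Let $m_f,m_g$ be the
measures of equal mass used in the proof of Lemma \ref{le:order}.

Suppose $m_g-m_f\notin\Cone$. By Step 3 and the Hahn--Banach theorem there is
$\Psi\in Z$ which is nonpositive on $\Cone$ and satisfies
$\int\Psi\,dm_g>\int\Psi\,dm_f$. Subtracting a constant affects neither
property, so we can assume $\Psi(0)=0$. By Step 5 this contradicts
$g\prec_pf$. Hence $m_g-m_f\in\Cone$, and \eqref{eq:cancel} gives
$F[c\,m_g]\leq F[c\,m_f]$ for $0<c<1$. Letting $c\to1$ we get
$F(g)\leq F(f)$.
\end{proof}

The theorem can also be read as a description of what the semigroup can do to
a distribution function.

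\begin{corollary}
Assume {\rm(H)} and \eqref{eq:K}, and let $f\in L^2(\Om)$. The smallest
closed subset of $L^2(\Om)$ which contains $f$, is invariant under all $T_t$,
and is stable under passing to functions with equimeasurable modulus, is
$\{g:g\prec_{p(\A)}f\}$.
\end{corollary}

\begin{proof}
The last set has these properties, by Fatou's lemma and the relation
$T_tg\prec_{p(\A)}g$. Given any other such set, apply (a) $\Rightarrow$ (c)
to the functional equal to $0$ on it and to $1$ elsewhere.
\end{proof}

Let $X$ be a rearrangement invariant Banach function space on $\Om$ in the
sense of \cite{BS}. By the Fatou property its norm, extended by $+\infty$, is
an invariant functional on $L^2(\Om)$. We say that $T_t$ is
\emph{contractive in $X$} if this functional satisfies (a). Averaging over a
set does not increase the norm \cite[Ch.~2, \S4]{BS}, so $(M_\infty)$ holds.
Also $\|M_r^Bf\|_X$ is nondecreasing and continuous in $r$. Hence the
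exponents $p\geq2$ for which the norm satisfies \eqref{eq:M} form an interval
$[p(X),\infty]$. Theorem \ref{th:main} now gives the following criterion.

\begin{corollary}\label{co:X}
Assume {\rm(H)} and \eqref{eq:K}. If $p(X)<\infty$, the semigroup $T_t$ is
contractive in $X$ if and only if
$$
(p(X)-2)\,|\la\Im\A(x)\xi,\xi\ra|\leq2\sqrt{p(X)-1}\,\la\Re\A(x)\xi,\xi\ra
$$
for a.e.\ $x$ and all $\xi\in\R^N$. If $p(X)=\infty$, it is contractive in
$X$ if and only if $S=0$.
\end{corollary}

For instance, the heat semigroup is contractive in $X$ on the ray
$\arg t=\theta$, $|\theta|<\pi/2$, exactly when $\cos\theta\geq1-2/p(X)$.

\begin{corollary}\label{co:orlicz}
Assume {\rm(H)} and let $\Phi$ be any Young function. If $E-\om$ is
$L^\Phi$-dissipative, then $T_t$ is contractive in the Luxemburg norm
$$
\|f\|_\Phi=\inf\Big\{\lambda>0:\int_\Om\Phi(|f|/\lambda)\,dx\leq1\Big\}.
$$
Under \eqref{eq:K} the converse is also true.
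\end{corollary}

\begin{proof}
The first assertion follows from Lemma \ref{le:decay}. If $T_t$ is
contractive, the norm satisfies \eqref{eq:M} with $p=p(\A)$. By Theorem
\ref{th:young} we have to show that $\Phi\in\Y_p$, and we may assume
$p<\infty$.

For $B'\subset B$, \eqref{eq:M} gives
$\|\mathbf 1_{B'}\|_\Phi\leq(|B'|/|B|)^{1/p}\|\mathbf 1_B\|_\Phi$. This tends
to $0$ with $|B'|$, so $\Phi$ is finite. Given an elementary pair
$(\alpha,\beta)$, we can therefore choose $c>0$ and a point mass $m$ with
$|m|+c\leq|\Om|$ and $\int\Phi\,d(m+c\alpha)=1$. Since $\|f\|_\Phi\leq1$ is
equivalent to $\int\Phi(|f|)\,dx\leq1$, inequality \eqref{eq:move} gives
$\int\Phi\,d\beta\leq\int\Phi\,d\alpha$. For the pairs (e2) and (e3) this
means $\Phi\in\Y_p$.
\end{proof}

We conclude with some examples.

\begin{example}
Let $1<r<\infty$, $1\leq q<\infty$, $q\neq r$, and let
$F(f)=\int_0^\infty f^*(t)^q\,t^{q/r-1}dt$ be the $q$-th power of the Lorentz
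quasinorm of $L^{r,q}$. Let $f$ equal $1+\ep$ and $1-\ep$ on the two halves
of a set $B$, and $0$ elsewhere. Then
$F(f)=F(\mathbf 1_B)+c\,\ep+O(\ep^2)$ as $\ep\downarrow0$, where $c\neq0$ has
the sign of $r-q$. All the means of $f$ on $B$ with finite exponent are
$1+O(\ep^2)$.

If $q<r$, the quasinorm is a norm and $p(L^{r,q})=\infty$. For symmetric
$\Im\A$ the semigroup is then contractive in $L^{r,q}$ if and only if $\A$ is
real, however close $q$ is to $r$. If $q>r$, condition \eqref{eq:M} fails for
every $p$, and no operator satisfying (H) makes $F$ decrease.
\end{example}

\begin{example}
By Lemma \ref{le:mu}, $\mu_0=\infty$ for the Young functions of $L^1$ and
$L^\infty$, for $s\log(1+s)$, and for the functions $\exp(s^p)-1$ and
$s-\arctan s$ considered in \cite{CM21}. For these functions and for any
bounded $\A$, the operator $E$ is $L^\Phi$-dissipative if and only if
$R\geq0$ and $\Im\A$ is antisymmetric and divergence free.

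On the other hand, let $\vf\in C^1$ be nondecreasing and equal to $1$ near
$0$, with $\vf\leq2$ and $s\vf'(s)$ unbounded. Then \eqref{eq:CM} forces
$S=0$, but $\mu_0\leq\sqrt2$. In a bounded $\Om\subset\R^2$ take the matrix
used in \cite[Example 2]{CM21},
\begin{equation}\label{eq:ex}
\A=\begin{pmatrix}1&i\lambda x_1\\-i\lambda x_1&1\end{pmatrix},
\qquad E=\Delta+i\lambda\partial_2 .
\end{equation}
By \eqref{eq:model}, this nonreal operator is $L^\Phi$-dissipative for small
real $\lambda\neq0$. So the condition $\mu_0=\infty$ in Theorem
\ref{th:nonsym} is strictly stronger than the condition which excludes
nonreal operators when $\Im\A$ is symmetric.
\end{example}

\begin{example}\label{ex:exp}
Let $\Phi(s)=e^{s^2}-1$ and let $E$ be the operator \eqref{eq:ex} with small
$\lambda\neq0$, so that $\A$ is uniformly elliptic. By Theorem
\ref{th:nonsym}, $E$ is not $L^\Phi$-dissipative. We show that $e^{tE}$ is
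nevertheless contractive in the Luxemburg norm.

Let $f$ be bounded, $u=e^{tE}f$ and $I(t)=\int\Phi(|u|)\,dx$. Condition
\eqref{eq:K} holds with $\om=\lambda^2/4$, so Corollary \ref{co:X} gives
$\|u\|_\infty\leq e^{\lambda^2t/4}\|f\|_\infty$. Thus $I$ is continuous, and
$I'=-\Re\elle_0(u,2e^{|u|^2}u)$ for $t>0$. The function
$h=\Phi(|u|)^{1/2}\in\Ho$ satisfies
\begin{gather*}
|\nabla h|^2\leq(1+|u|^2)e^{|u|^2}\,|\nabla|u||^2\leq\Phi''(|u|)\,|\nabla|u||^2,\\
|u|\,\Phi'(|u|)=2(1+h^2)\log(1+h^2)\leq2(h^2+h^4).
\end{gather*}
By \eqref{eq:model}, the Friedrichs inequality and Ladyzhenskaya's inequality
$\int h^4\leq C\int h^2\int|\nabla h|^2$, we have
$$
-I'\geq\big(1-C_\Om\lambda^2(1+I)\big)\int_\Om|\nabla h|^2dx .
$$
If $3C_\Om\lambda^2\leq1$, then $I'\leq0$ as long as $I\leq2$. So $I(0)\leq1$
implies $I(t)\leq1$ for all $t$. Truncation and Fatou's lemma extend this to
all $f\in L^2(\Om)$. Hence \eqref{eq:K} cannot be omitted from the converse
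in Corollary \ref{co:orlicz}.
\end{example}

\end{document}
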